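\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\avg}{\frac1{|Q|}\int_Q}

\begin{document}

\title[BMO and bilinear commutators]{A positivity proof of the necessity of BMO for bilinear commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chaffee's theorem that the symbol of a bounded bilinear commutator with a homogeneous kernel lies in BMO. Both the symbol and the kernel may be complex valued. Commuting a second time, with the conjugate of the symbol, gives an integrand with nonnegative real part, and the theorem then follows from the Cauchy--Schwarz inequality. The argument works for every positive target exponent.
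\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A locally integrable function $b:\R^n\to\mathbb C$ belongs to $\BMO$ when
\[
\|b\|_*:=\sup_Q\avg|b(y)-b_Q|\,dy
\]
is finite. Here $Q$ runs over the closed axis-parallel cubes, and $b_Q$ denotes the mean of $b$ on $Q$.

Coifman, Rochberg and Weiss \cite{CRW} characterized this space by the boundedness of the commutators $f\mapsto bTf-T(bf)$, with $T$ ranging over the Riesz transforms. Janson \cite{J} and Uchiyama \cite{U} treated other smooth homogeneous kernels, and Chanillo \cite{Chan} studied fractional integrals. The first bilinear characterization is due to Chaffee \cite{C}. It concerns the operators
\[
[b,T]_1(f,g):=bT(f,g)-T(bf,g),\qquad [b,T]_2(f,g):=bT(f,g)-T(f,bg),
\]
where $T$ is bilinear and of convolution type, that is,
\begin{equation}\label{rep}
T(f,g)(x)=\iint K(x-y,x-z)f(y)g(z)\,dy\,dz,\qquad x\notin\supp f\cap\supp g.
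\end{equation}

There are two main examples. Such a $T$ is a bilinear Calder\'on--Zygmund operator (see \cite{GT}) if it is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ for some $1<p_1,p_2<\infty$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$, and if for some $\varepsilon>0$
\[
|K(w)|\le \frac{C}{|w|^{2n}},\qquad |K(w)-K(w')|\le\frac{C|w-w'|^\varepsilon}{|w|^{2n+\varepsilon}}\quad\text{when }|w-w'|\le\tfrac12|w|.
\]
The bilinear fractional integral $I_\alpha$, $0<\alpha<2n$, is the integral operator with kernel $K(w)=|w|^{-2n+\alpha}$, $w\in\R^{2n}$.

We prove the following statement. For $q>1$ it is the main theorem of \cite{C}.

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $0<p_1,p_2,q\le\infty$ satisfy $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac\alpha n$. Let $T$ be a bilinear operator on $L^{p_1}\times L^{p_2}$ satisfying \eqref{rep}, where $K$ is homogeneous of degree $-2n+\alpha$ and $1/K$ is the sum of an absolutely convergent Fourier series on some ball $B\subset\R^{2n}$. If $b\in L^1_{loc}(\R^n)$ and $[b,T]_j:L^{p_1}\times L^{p_2}\to L^q$ is bounded for $j=1$ or $j=2$, then $b\in\BMO$ and
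\[
\|b\|_*\le C_{K,q}\,\|[b,T]_j\|_{L^{p_1}\times L^{p_2}\to L^q}.
\]
\end{theorem}

Several methods are known for results of this kind. Chaffee, following Janson, cancels the kernel against the series for $1/K$ and estimates each term by duality. Li and Wick \cite{LW} use a weak factorization of $H^1$. The median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} is very short, but it relies on the order of the real line and does not give the theorem when $b$ and $K$ are both complex. Its complex version, due to Wei and Zhang \cite{WZ}, needs a theorem on dividing a planar measure among four quadrants. A further group of proofs freezes the kernel on distant cubes and then estimates and absorbs the error. It includes the argument of Guo, Lian and Wu \cite{GLW}, the approximate weak factorization of Hyt\"onen \cite{H} with its bilinear form by Oikari \cite{O}, and the recent method of Li and Li \cite{LL}, which also separates cases according to the size of $b$ on the distant cube. Exponents $q\le1$ were reached in \cite{GLW,O}.

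The proof below has no series, duality, median, case distinction or error term. The factor $b(x)-b(y)$ in the commutator has no sign, but one more commutation, with $\bar b$, turns it into $|b(x)-b(y)|^2$. A lower bound for $\re K$ can then be used directly under the integral. The weight $1/(1+|b|)$ keeps the test functions bounded, and Cauchy--Schwarz removes it again.

Some ingredients are borrowed. We use three translated cubes, as in \cite{C}. Local positivity of the kernel replaces smoothness in \cite{LOR,GLW}. The closest earlier argument is in \cite[Section 2]{GLW}, where, for real kernels, the mean oscillation is bounded pointwise by the commutators of two test functions. We arrive at a bound of the same shape, with other test functions and without their perturbation step. Conjugates of the symbols serve as test functions in the $L^2$ estimates of Hyt\"onen, Li and Oikari \cite[Section 2]{HLO}, after the kernel has been removed by the methods of \cite{CRW,J}. What we have not found elsewhere is the use of the second commutation, together with the weight, to avoid both removing and approximating the kernel.

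\section{Proof of the theorem}

Exchanging the two arguments of $T$ preserves the hypotheses, so we take $j=1$.

\begin{proof}[Proof of Theorem \ref{main}]
An absolutely convergent Fourier series has a continuous sum. Hence, ignoring a null set, $K$ is continuous and nonzero near some point $(u,v)\in B$ with $u\ne0$. Take a small cube centered at this point and dilate it from the origin. By homogeneity, after multiplying $T$ by a nonzero constant and renaming the center, we may assume that
\begin{equation}\label{pos}
K\text{ is bounded and }\re K\ge1\text{ a.e. on }(u,v)+[-1,1]^{2n},\qquad |u|>\sqrt n.
\end{equation}

Let $N$ be the norm of $[b,T]_1$, and let $Q$ be a cube of side $r$ for which the mean oscillation $\omega:=\avg|b-b_Q|$ is positive. We claim that $\omega\le18\cdot2^{1/q}N$. Replacing $b$ by $(b-b_Q)/\omega$ divides both sides by $\omega$, so we may assume that
\[
b_Q=0,\qquad \omega=\avg|b|=1.
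\]

Put $Q'=Q+ru$, which is disjoint from $Q$, and $Q''=Q'-rv$. If $x\in Q'$, $y\in Q$ and $z\in Q''$, then $(x-y,x-z)/r$ lies in the cube in \eqref{pos}. Thus $k(x,y):=\int_{Q''}K(x-y,x-z)\,dz$ is bounded and $\re k\ge r^\alpha/|Q|$ a.e. on $Q'\times Q$. For $|f|\le\chi_Q$, the restriction of $[b,T]_1(f,\chi_{Q''})$ to $Q'$ is
\[
Sf(x):=\int_Q\big(b(x)-b(y)\big)k(x,y)f(y)\,dy,
\]
and therefore
\begin{equation}\label{upper}
\|Sf\|_{L^q(Q')}\le N|Q|^{\frac1{p_1}+\frac1{p_2}}=Nr^\alpha|Q|^{\frac1q}.
\end{equation}

Now take $f=\chi_Q/(1+|b|)$. Then \eqref{upper} applies to both $f$ and $\bar bf$, and for a.e. $x\in Q'$
\begin{equation}\label{identity}
\overline{b(x)}\,Sf(x)-S(\bar bf)(x)=\int_Q\frac{|b(x)-b(y)|^2}{1+|b(y)|}\,k(x,y)\,dy.
\end{equation}
Fix such an $x$ and let $A=\avg|b(x)-b(y)|\,dy$. The normalization of $b$ gives $|b(x)|\le A$ and $1\le A+|b(x)|\le2A$, so $1+|b(x)|\le3A$. We apply Cauchy--Schwarz, noting that $\avg(1+|b|)=2$, and then take real parts in \eqref{identity}:
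\begin{align*}
\frac{(1+|b(x)|)^2}9\le A^2&\le\frac2{|Q|}\int_Q\frac{|b(x)-b(y)|^2}{1+|b(y)|}\,dy\\
&\le2r^{-\alpha}\big(|b(x)|\,|Sf(x)|+|S(\bar bf)(x)|\big).
\end{align*}
Dividing by $1+|b(x)|$ gives
\begin{equation}\label{lower}
\max\big(|Sf|,|S(\bar bf)|\big)\ge\frac{r^\alpha}{18}\qquad\text{a.e. on }Q'.
\end{equation}
By \eqref{upper}, the $L^q(Q')$ norm of this maximum is at most $2^{1/q}Nr^\alpha|Q|^{1/q}$. Hence $1\le18\cdot2^{1/q}N$, as claimed.
\end{proof}

As in \cite{C}, we have read the commutator off the supports through its kernel, even when $bf\notin L^{p_1}$. The proof does not depend on this convention. If the commutator bound is assumed only for those $f$ with $f,bf\in L^{p_1}$, then \eqref{upper} holds for $f\chi_{\{|b|\le M\}}$. Letting $M\to\infty$ gives it for every $|f|\le\chi_Q$, by dominated convergence in $y$ and Fatou's lemma in $x$.

\section{Corollaries and closing remarks}

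To obtain characterizations of $\BMO$ we quote two upper bounds, neither of which was used above. They are the unweighted bilinear cases of results of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT} and of Chen and Xue \cite[Theorem 2.7]{CX}, respectively.

\begin{proposition}\label{suff}
Let $1<p_1,p_2<\infty$ and $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac\alpha n>0$. Suppose either that $\alpha=0$ and $T$ is a bilinear Calder\'on--Zygmund operator, or that $0<\alpha<2n$ and $T=I_\alpha$. Then for $b\in\BMO$ and $j=1,2$,
\[
\|[b,T]_j\|_{L^{p_1}\times L^{p_2}\to L^q}\le C\|b\|_*.
\]
\end{proposition}

The function $|w|^{2n-\alpha}$ agrees with a smooth periodic function on a small ball away from the origin, so Theorem \ref{main} applies to $I_\alpha$. We thus recover both characterizations in \cite{C}, without the restriction $q>1$ (compare \cite{GLW,O}).

\begin{corollary}
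Let $T$ and the exponents be as in Proposition \ref{suff}. If $\alpha=0$, assume also that $T$ has a kernel as in Theorem \ref{main}. Then for $b\in L^1_{loc}(\R^n)$ and $j=1,2$, the commutator $[b,T]_j$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^q$ if and only if $b\in\BMO$, and its norm is comparable to $\|b\|_*$.
\end{corollary}

The same lines handle iterated commutators. Write $T_b^1=[b,T]_1$ and $T_b^{\ell}=[b,T_b^{\ell-1}]_1$. For linear operators and complex symbols, the higher order lower bound was recently proved in \cite{LL} by a different argument, for all non-degenerate Calder\'on--Zygmund kernels and with weights. The authors note there that their method extends to multilinear operators.

\begin{corollary}
Let $T$ and the exponents be as in Theorem \ref{main}, let $\ell\ge1$ be an integer, and let $b\in L^\ell_{loc}(\R^n)$. Then
\[
\|b\|_*^\ell\le C_{K,q,\ell}\,\|T_b^\ell\|_{L^{p_1}\times L^{p_2}\to L^q}.
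\]
\end{corollary}

\begin{proof}
Keep \eqref{pos}, the three cubes and $k$. Normalize $b$ so that $b_Q=0$ and $\avg|b|^\ell=1$. By H\"older's inequality it suffices to bound the norm $N$ of $T_b^\ell$ from below. Define $S$ with $(b(x)-b(y))^\ell$ in place of $b(x)-b(y)$, so that \eqref{upper} still holds. Put $f=\chi_Q/(1+|b|)^\ell$ and $A=\big(\avg|b(x)-b(y)|^\ell\,dy\big)^{1/\ell}$. As before $1+|b(x)|\le3A$, and $\avg(1+|b|)^\ell\le2^\ell$. Cauchy--Schwarz and the binomial theorem give
\begin{align*}
\frac{(1+|b(x)|)^{2\ell}}{9^\ell}\le A^{2\ell}&\le\frac{2^\ell}{|Q|}\int_Q|b(x)-b(y)|^{2\ell}f(y)\,dy\\
&\le2^\ell r^{-\alpha}\re\sum_{i=0}^\ell(-1)^i\binom\ell i\,\overline{b(x)}^{\,\ell-i}\,S(\bar b^{\,i}f)(x).
\end{align*}
Hence $\max_i|S(\bar b^{\,i}f)|\ge18^{-\ell}r^\alpha$ a.e. on $Q'$. Since $|\bar b^{\,i}f|\le\chi_Q$ for $0\le i\le\ell$, \eqref{upper} yields $1\le18^\ell(\ell+1)^{1/q}N$.
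\end{proof}

We end with three remarks on the proof of Theorem \ref{main}. First, the Fourier series served only to reach \eqref{pos}. The theorem therefore holds for every measurable homogeneous $K$ that, on some ball, is bounded and satisfies $\re(cK)\ge1$ for a constant $c\in\mathbb C$. No continuity is needed. The argument does not, however, cover all the rough kernels of \cite{H,O}, which are only required to have a nonzero Lebesgue point.

Second, by \eqref{lower} one of $|Sf|$ and $|S(\bar bf)|$ is at least $r^\alpha/18$ on half of $Q'$. Boundedness into the weak space $L^{q,\infty}$ is thus already enough to force $b\in\BMO$.

Finally, the second argument of $T$ entered only through $k$. For an $m$-linear operator with kernel of degree $-mn+\alpha$, one obtains \eqref{pos} around a point $(u,v_2,\dots,v_m)$ and defines $k$ by integrating over the $m-1$ cubes $Q'-rv_i$. Again $\re k\ge r^\alpha/|Q|$, and with $\frac1q=\sum_i\frac1{p_i}-\frac\alpha n$ the rest is unchanged. This includes the linear case, where $k(x,y)=K(x-y)$.

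\end{document}
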